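\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact Causality Thresholds for Delayed Choice Measurements on a Qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homodyne angle used to monitor a qubit can be selected after the probe has left, yet it decides whether the backaction is a Lorentz boost or a rotation. Burns, Greenfield, and Dressel concluded, for ideal readout of one observable, that a classical point charge imitating the qubit must feel retrocausal fields. We determine exactly when the observable statistics force this conclusion. For any qubit Hamiltonian, any decoherence channels, and any family of diffusive detectors, a causal charge model exists for all initial states if and only if certain explicit discs in the plane have a common point. The resulting efficiency thresholds range from $1/2$ to $1$. For isotropic monitoring, a delayed choice between pure boosts and pure rotations has a causal explanation even with perfect detectors. We then allow arbitrary classical hidden variables and prove that long dispersive readout violates a Bell inequality if and only if its efficiency is at least $2/3$. Below this value, one local model covers all adaptive homodyne strategies and all qubit measurements. Squeezing the probe lowers the threshold toward $2-\sqrt2$. The construction also gives two incompatible qubit measurements, with three and two outcomes, that cannot violate any bipartite Bell inequality.
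\end{abstract}

\tableofcontents

\section{Introduction}

Superconducting circuits allow the state of a single qubit to be tracked while it is being measured \cite{Murch,Korotkov}. The resulting quantum trajectories depend on how the outgoing field is detected \cite{Carmichael,WM}. Amplifying one quadrature drives the qubit toward a measurement eigenstate, while amplifying the other randomly rotates its phase. The field takes time to reach the amplifier, so the experimenter can choose between these behaviors after the interaction is over.

Burns, Greenfield, and Dressel \cite{BGD} recently gave this effect a spacetime form. They identify the Bloch vector with the velocity of a relativistic charge, so that collapse is generated by an electric field and phase rotation by a magnetic field. In their model the type of field is fixed by a later choice, and they argue that no classical hidden variable model can escape this conflict with causality. Their derivation treats one observable at unit efficiency, and it sets the velocity equal to the conditioned Bloch vector. It leaves open whether a different model, in which the detector only reveals information about an independently moving charge, could give the same data.

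This is a question about steering \cite{WJD}, and partial answers are known. Wiseman and Gambetta \cite{WG} showed that diffusive detection of one channel cannot exclude a detector-independent model at efficiency $\eta\le1/2$, and Ref.~\cite{DW} extended this to many channels. The closest work to ours is by Daryanoosh, Wiseman, and Gambetta \cite{DWG}. They showed that such a model exists whenever all detectors are coarse grainings of one fixed ideal detector, which can be decided by a semidefinite program. They treated the converse case by case, and for the two orthogonal quadratures of dispersive readout they found transient steering numerically for $\eta>1/2$. Less is known for general hidden variables. Dragan and Banaszek \cite{DB} found numerically that a qubit entangled with two coherent states violates the Clauser--Horne--Shimony--Holt (CHSH) inequality \cite{CHSH} down to a homodyne efficiency of about $0.66$ (see also Ref.~\cite{Teo}). That calculation places no limit on other inequalities or on adaptive measurements.

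In this paper, we give a necessary and sufficient condition for a causal charge model that applies to every Markovian qubit and every family of diffusive detectors. For one channel it shows that the coarse-graining condition of Ref.~\cite{DWG} is exact, whatever the Hamiltonian and the coupling. For several channels that condition is not exact: it can fail for all $\eta>1/2$ while a causal model exists up to $\eta=1$. A delayed choice between electric and magnetic backaction therefore does not by itself require retrocausality.

We also find the exact long-time threshold for arbitrary local hidden variables in dispersive readout. The main step is a local model valid for all adaptive strategies. Its simplest version settles a question about measurement incompatibility. Two incompatible binary measurements can always violate a Bell inequality \cite{Wolf}, while larger incompatible sets need not \cite{HQB,BV,OneSided}. Hirsch, Quintino, and Brunner \cite{HQB} asked about two measurements with more outcomes, a case that to our knowledge has remained open. We show that one extra outcome is enough to separate the two notions.

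Section~\ref{sec:review} sets up the monitored dynamics and defines a causal charge model. Section~\ref{sec:kin} derives our criterion from the requirement that the charge not exceed the speed of light, and Section~\ref{sec:dyn} constructs a model whenever the criterion holds. Section~\ref{sec:thresholds} evaluates the thresholds. Section~\ref{sec:bell} treats general hidden variables, with the full local model given in the Appendix, and Section~\ref{sec:conclusion} concludes.

\section{Detectors, Strategies, and Causal Models}\label{sec:review}

Consider a qubit $\hat\rho=(\hat1+\vec S\cdot\vec{\hat\sigma})/2$ with Hamiltonian $\hat H$ and finitely many channels $\hat c_l$. With $\hbar=1$, its averaged dynamics is generated by
\begin{equation}
\mathcal L\hat\rho=-i[\hat H,\hat\rho]+\sum_l\Big(\hat c_l\hat\rho\hat c_l^\dagger-\tfrac12\hat c_l^\dagger\hat c_l\hat\rho-\tfrac12\hat\rho\hat c_l^\dagger\hat c_l\Big).
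\end{equation}
A diffusive detector $k$ is specified by a complex matrix $M^k$ with $M^{k\dagger}M^k\le1$, which defines operators $\hat b_a=\sum_lM^k_{al}\hat c_l$ \cite{WM,WD}. The conditioned state and the integrated currents $y_a$ obey
\begin{align}\label{eq:sme}
d\hat\rho&=\mathcal L\hat\rho\,dt+\sum_a\mathcal H[\hat b_a]\hat\rho\,dW_a, &
dy_a&=\Tr[(\hat b_a+\hat b_a^\dagger)\hat\rho]\,dt+dW_a,
\end{align}
where $\mathcal H[\hat b]\hat\rho=\hat b\hat\rho+\hat\rho\hat b^\dagger-\Tr[(\hat b+\hat b^\dagger)\hat\rho]\hat\rho$ and the $W_a$ are independent Wiener processes. We write the Bloch form as $d\vec S=\vec D(\vec S)\,dt+G_k(\vec S)\,dW$, with one column of $G_k$ for each current.

The experimenter has a nonempty, possibly infinite, family of detectors. A \emph{strategy} selects one of them at each point of a finite, arbitrarily fine time grid, as a measurable function of the record so far. We label each part of the record by its emission time. The corresponding detector is actually selected a delay $\delta t_q>0$ later.

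Following Ref.~\cite{BGD}, let a charge with velocity fraction $\vec\beta$ stand in for the qubit state $\hat\beta=(\hat1+\vec\beta\cdot\vec{\hat\sigma})/2$. A \emph{causal charge model} for a given initial state is a random motion with $|\vec\beta(t)|\le1$ whose law does not depend on the strategy. For each strategy, this motion must be jointly distributed with a record $y$ that has the quantum statistics and satisfies
\begin{equation}\label{eq:model}
\E\big[\vec\beta(t)\,\big|\,y_{[0,t]}\big]=\vec S(t)\qquad\text{for all }t.
\end{equation}
Equation~\eqref{eq:model} says that tomography conditioned on the record cannot tell the charge from the qubit. At each time this is a local hidden state model \cite{WJD,WG}. For $t<\delta t_q$ every choice still lies in the future, so any dependence of the law of $\vec\beta(t)$ on the strategy would be retrocausal.

Our main example is dispersive readout, with $\hat H=0$, $\hat c=\sqrt{\Gamma/2}\,\hat\sigma_z$, and $\hat b=\sqrt\eta\,e^{-i\theta}\hat c$. The case $\eta=1$ is the one studied in Ref.~\cite{BGD}. The unnormalized state obeys the linear equation $d\hat s=\mathcal L\hat s\,dt+(\hat b\hat s+\hat s\hat b^\dagger)dy$, and its trace is the density of the record relative to Wiener measure \cite{BG}. For any strategy, set $\tau=\Gamma t$ and
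\begin{align}
X+iY&=\sqrt{2\Gamma}\int_0^t\!\sqrt\eta\,e^{i\theta}dy, &
\tau_E&=\Gamma\int_0^t\!\eta\cos^2\theta\,dt', &
\tau_B&=\Gamma\int_0^t\!\eta\sin^2\theta\,dt'.
\end{align}
The It\^o rule gives $s_{00}=\rho_{00}(0)p_0$, $s_{11}=\rho_{11}(0)p_1$, and $s_{01}=\rho_{01}(0)f$, where
\begin{align}\label{eq:linear}
p_0&=e^{X-\tau_E}, & p_1&=e^{-X-\tau_E}, & f&=e^{-iY+\tau_B-\tau}.
\end{align}
A bare integral sign will denote the Wiener average over records, so that $\int p_0=\int p_1=1$ and $\int f=e^{-\tau}$. We call the detector $(\theta,\eta)=(0,\eta_E)$ \emph{electric} and the detector $(\pi/2,\eta_B)$ \emph{magnetic}.

\section{Kinematical Constraint}\label{sec:kin}

For a pure state $\ket\psi$ with orthogonal state $\ket{\psi_\perp}$, define the transition amplitudes $\kappa_l=\bra{\psi_\perp}\hat c_l\ket\psi$ and $u^k_a=\sum_lM^k_{al}\kappa_l$, and the sums
\begin{align}
g&=\sum_l|\kappa_l|^2, & h_k&=\sum_a|u^k_a|^2, & q_k&=\sum_a(u^k_a)^2 .
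\end{align}
They satisfy $|q_k|\le h_k\le g$. This section and the next prove our first result.

\medskip\noindent\emph{A family of detectors admits a causal charge model for every initial state if and only if, for every pure state $\ket\psi$, there is a complex number $w$ with}
\begin{equation}\label{eq:criterion}
|w-q_k|\le g-h_k\qquad\text{for all }k.
\end{equation}
\emph{If this fails at $\ket\psi$, then for that initial state Eq.~\eqref{eq:model} cannot be met at any sufficiently small $t>0$.}
\medskip

Let $\vec n$ be the Bloch vector of $\ket\psi$, and let $\Pi$ project onto the plane perpendicular to it. For $\hat P=\ket\psi\bra\psi$ we have $\bra{\psi_\perp}\mathcal L\hat P\ket{\psi_\perp}=g$ and $\mathcal H[\hat b_a]\hat P=u_a^k\ket{\psi_\perp}\bra\psi+\text{h.c.}$ The columns of $G_k(\vec n)$ thus lie in this plane, with components $2(\re u_a^k,\im u_a^k)$, and
\begin{align}\label{eq:Q}
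\vec n\cdot\vec D(\vec n)&=-2g, &
Q_k\equiv G_kG_k^T&=2\begin{pmatrix}h_k+\re q_k&\im q_k\\ \im q_k&h_k-\re q_k\end{pmatrix}.
\end{align}

Prepare $\ket\psi$, and suppose that Eq.~\eqref{eq:model} holds at time $t$ for every constant strategy. The transverse spread of the charge, $C_t=\E[\Pi\vec\beta\,\vec\beta^{\,T}\Pi]/t$, is then the same for all detectors. The speed limit $|\vec\beta|\le1$ gives $|\Pi\vec\beta|^2\le1-(\vec n\cdot\vec\beta)^2\le2(1-\vec n\cdot\vec\beta)$. Since $\E\vec\beta=\vec n+t\vec D(\vec n)+O(t^2)$, it follows that
\begin{equation}
\Tr C_t\le4g+O(t).
\end{equation}
The charge must also spread at least as much as each of its conditional averages. Jensen's inequality and the It\^o isometry give
\begin{equation}
C_t\succeq\frac1t\,\E_k\big[\Pi\vec S(t)\vec S(t)^T\Pi\big]=Q_k+o(1)\qquad\text{for each }k.
\end{equation}
If these bounds hold along a sequence $t\to0$, then a subsequence of $C_t$ converges to a matrix $C$ with $\Tr C\le4g$ and $C\succeq Q_k$ for all $k$. After adding a nonnegative multiple of the identity to make the trace $4g$, we can write
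\begin{equation}\label{eq:C}
C=2\begin{pmatrix}g+\re w&\im w\\ \im w&g-\re w\end{pmatrix}.
\end{equation}
The eigenvalues of $C-Q_k$ are $2(g-h_k\pm|w-q_k|)$, so Eq.~\eqref{eq:criterion} follows. This proves necessity and the claim about small times. In particular, any positive delay $\delta t_q$ suffices to expose a failure.

The criterion has its own spacetime reading. Each detector is an event $(h_k,q_k)$ in $2+1$ dimensions, and the forward light cones of these events must all meet by the time $g$. Their cross sections are discs, so by Helly's theorem a failure is always witnessed by at most three fixed detectors.

\section{Dynamical Construction}\label{sec:dyn}

We now assume Eq.~\eqref{eq:criterion} and construct a model that works for all times and strategies. We first choose the noise felt by the charge, then its motion, and finally the record.

For each $\ket\psi$, let $w$ minimize $F(w)=\sup_k(h_k+|w-q_k|)$. The minimum $F_0$ is at most $g$ by assumption. The minimizer is unique. If two minimizers were a distance $2d>0$ apart, their midpoint $\bar w$ would satisfy $|\bar w-q_k|^2\le(F_0-h_k)^2-d^2$ for all $k$, and hence $F(\bar w)\le F_0-d^2/2F_0$. The matrices $M^k$ are uniformly bounded, so $F$ is jointly continuous in $w$ and the state, and its minimizers stay bounded. The unique minimizer is therefore continuous. Changing the phase of $\ket\psi$ or $\ket{\psi_\perp}$ only rotates the transverse axes. Equation~\eqref{eq:C} thus defines a continuous field of tangent covariances on the sphere, with
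\begin{align}\label{eq:Cprops}
C(\vec n)&\succeq G_k(\vec n)G_k(\vec n)^T\quad\text{for all }k, & \Tr C(\vec n)&=-2\,\vec n\cdot\vec D(\vec n).
\end{align}

Draw a random unit vector $\vec\beta(0)$ with mean $\vec S(0)$, and let
\begin{equation}\label{eq:hidden}
d\vec\beta=\vec D(\vec\beta)\,dt+C(\vec\beta)^{1/2}d\vec Z,
\end{equation}
where $\vec Z$ is a three-dimensional Wiener process. Extend both coefficients from the sphere to $\mathbb R^3$ as homogeneous functions of degree one. A stochastic differential equation with continuous coefficients of linear growth has a weak solution for all times \cite{IW}, and we fix one. By Eq.~\eqref{eq:Cprops} and $C\vec n=0$, it satisfies $d|\vec\beta|^2=0$, so the charge is massless. Its motion can be produced by a magnetic field: to order $dt$, a rotation through the vector angle $\vec\beta\times(\vec D\,dt+C^{1/2}d\vec Z)$ reproduces Eq.~\eqref{eq:hidden}. Nothing in this motion refers to the strategy.

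While detector $k$ is in use, set $N=C^{-1/2}G_k$, evaluated at $\vec\beta(t)$ with the pseudoinverse. Equation~\eqref{eq:Cprops} implies that $N$ is a contraction and that $C^{1/2}N=G_k$. With an independent Wiener process $Z'$ for the detector noise, define
\begin{equation}\label{eq:record}
dy_a=\Tr[(\hat b_a+\hat b_a^\dagger)\hat\beta]\,dt+\big(N^Td\vec Z+\sqrt{1-N^TN}\,dZ'\big)_a .
\end{equation}
The detector needs only $\vec\beta$ and $d\vec Z$ from the time of emission, which the outgoing signal can carry. These increments satisfy $dy_a\,dy_{a'}=\delta_{aa'}dt$ and $d\hat\beta\,dy_a=\mathcal H[\hat b_a]\hat\beta\,dt$.

We check the statistics with the characteristic operator method \cite{BG}. Suppose that the record has the quantum law up to a grid time $t_0$ and that Eq.~\eqref{eq:model} holds there, as it does at $t_0=0$. The record $y_{[0,t_0]}$ fixes the detector for the next interval. For a real step function $\xi$ on that interval, define
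\begin{equation}
\hat\Phi(t)=\E\Big[e^{i\int_{t_0}^t\xi\cdot dy}\,\hat\beta(t)\,\Big|\,y_{[0,t_0]}\Big].
\end{equation}
In the It\^o product rule, the drift of $y_a$ cancels the nonlinear term of $\mathcal H[\hat b_a]\hat\beta$. What remains is linear:
\begin{align}
\frac{d\hat\Phi}{dt}&=\mathcal L\hat\Phi+i\sum_a\xi_a(\hat b_a\hat\Phi+\hat\Phi\hat b_a^\dagger)-\tfrac12|\xi|^2\hat\Phi, & \hat\Phi(t_0)&=\hat\rho(t_0).
\end{align}
The same calculation for the quantum pair $(\hat\rho,y)$ of Eq.~\eqref{eq:sme} gives the same equation and initial value. By uniqueness of Fourier transforms, $\E[\hat\beta(t)1_\Omega]$ equals the quantum value of $\E[\hat\rho(t)1_\Omega]$ for every event $\Omega$ determined by $y_{[0,t]}$. The trace of this identity gives the law of the record, and its Bloch components give Eq.~\eqref{eq:model}. Induction over the grid completes the proof.

\section{Delayed Choice Thresholds}\label{sec:thresholds}

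We first apply the criterion to one channel $\hat c$ that is not a multiple of the identity. Write $\eta_k=\sum_a|M^k_a|^2$ and $\upsilon_k=\sum_a(M^k_a)^2$, so that $g=|\kappa|^2$, $h_k=\eta_k|\kappa|^2$, and $q_k=\upsilon_k\kappa^2$. Some state has $\kappa\ne0$, so Eq.~\eqref{eq:criterion} reduces to the existence of $w_0$ with
\begin{equation}\label{eq:single}
|w_0-\upsilon_k|\le1-\eta_k\qquad\text{for all }k.
\end{equation}
This is the cone condition that Ref.~\cite{DWG} showed to be sufficient for a model. We now see that it is also necessary, for every $\hat H$ and $\hat c$.

Homodyne detectors of equal efficiency have $\upsilon=\eta e^{-2i\theta}$. Let $\Delta$ be the length of the shortest closed interval containing the available angles modulo $\pi$. The smallest disc containing the points $e^{-2i\theta}$ has radius $R=\sin\min(\Delta,\pi/2)$. A causal charge model therefore exists for all initial states exactly when $\eta\le1/(1+R)$. At unit efficiency, any two distinct quadratures exclude one.

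Several channels behave differently. Let $\hat c_l=\sqrt{\gamma_l}\,\hat\sigma_l$ for $l=1,2,3$, and detect all three at a common angle, $\hat b_l=\sqrt\eta\,e^{-i\theta}\hat c_l$. The choice $\theta=0$ gives only boosts, and $\theta=\pi/2$ gives only rotations. Let the transverse axes $\vec e_1,\vec e_2$ diagonalize the restriction of $\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$ to the tangent plane, with eigenvalues $\gamma_+\ge\gamma_-$. Then $\kappa_l=\sqrt{\gamma_l}\,(\vec e_1+i\vec e_2)_l$, so
\begin{align}
g&=\gamma_++\gamma_-, & h&=\eta g, & q&=\eta e^{-2i\theta}(\gamma_+-\gamma_-).
\end{align}
The criterion reads $\eta R(\gamma_+-\gamma_-)\le(1-\eta)(\gamma_++\gamma_-)$. It is most restrictive when $\vec n$ lies along the axis of the middle rate, where $\gamma_\pm$ are the largest and smallest rates. The exact condition is therefore
\begin{equation}\label{eq:three}
\eta\le\left[1+R\,\frac{\gamma_{\max}-\gamma_{\min}}{\gamma_{\max}+\gamma_{\min}}\right]^{-1}.
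\end{equation}

For equal rates the right side is $1$. Equation~\eqref{eq:hidden} is then the isotropic diffusion familiar from symmetric qubit monitoring \cite{RKM}, which a velocity-independent magnetic white noise generates. This one motion accounts for every delayed choice of $\theta(t)$. By contrast, a fixed ideal detector that refines both $\theta=0$ and $\theta=\pi/2$ in the sense of Ref.~\cite{DWG} needs a matrix $\Upsilon_0$ with $\|\Upsilon_0\pm\eta I\|\le1-\eta$, which is impossible for $\eta>1/2$. Our model avoids this obstruction because the record in Eq.~\eqref{eq:record} may couple to the noise in a velocity-dependent way.

For dispersive readout we can also find exactly when a model fails for a mixed initial state. Suppose that the experimenter makes one delayed choice between the electric and magnetic detectors. Equation~\eqref{eq:single} fails when $\eta_E+\eta_B>1$, which we now assume. Write $S_\perp=S_x+iS_y$, take $S_\perp(0)\neq0$, and define $v_0=|S_\perp(0)|/\sqrt{1-S_z(0)^2}$. Convexity of the modulus and concavity of $\sqrt{1-z^2}$ give, in any causal charge model,
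\begin{equation}\label{eq:witness}
\E_B|S_\perp|\le\E|\beta_\perp|\le\E\sqrt{1-\beta_z^2}\le\E_E\sqrt{1-S_z^2}.
\end{equation}
This is a steering inequality of the type used in Ref.~\cite{JW}. By Eq.~\eqref{eq:linear}, its left side equals $|S_\perp(0)|e^{-(1-\eta_B)\tau}$ and its right side equals $\sqrt{1-S_z(0)^2}\,e^{-\eta_E\tau}$. It is violated at every time after
\begin{equation}\label{eq:lifetime}
t_*=\frac{\ln(1/v_0)}{\Gamma(\eta_E+\eta_B-1)}.
\end{equation}
For example, the state $\ket{+x}$ has $t_*=0$, and with $\eta_E=\eta_B=0.6$ the violation reaches $4/27$ at $\tau=5\ln(3/2)$.

No test with these two settings can succeed earlier. Generate the electric and magnetic records independently, each with its quantum law, and reveal the one that is chosen. With $p^E=\Tr\hat s$ for the electric record, set $\beta_z=S_z^E$ and $\beta_\perp=S_\perp^B/p^E$. Averaging over the electric record gives $\vec S^B$, because $\E_E[1/p^E]=1$ and $\E_ES_z^E=S_z(0)$. Averaging over the magnetic record gives $\vec S^E$, because $\E_BS^B_\perp=S_\perp(0)e^{-\tau}$. Finally,
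\begin{equation}
|\beta_\perp|=v_0\,e^{(\eta_E+\eta_B-1)\tau}\sqrt{1-\beta_z^2},
\end{equation}
so this charge reaches the speed of light exactly at $t_*$.

\section{General Hidden Variables}\label{sec:bell}

A charge model assumes that the hidden variable responds to tomography as a Bloch vector would. We now drop that assumption for dispersive readout. The probe is switched off at time $t<\delta t_q$. A strategy is then loaded into the detector before the field arrives, and an arbitrary measurement with outcomes $j$ is chosen and performed on the qubit at spacelike separation. A causal classical explanation is a local model in the sense of Bell \cite{Bell},
\begin{equation}\label{eq:lhv}
P(j,y)=\int\varpi(d\lambda)\,P(j\,|\,\lambda,\text{measurement})\,P(y\,|\,\lambda,\text{strategy}).
\end{equation}
Let $0<\eta_E\le\eta_B\le1$. We allow any family of homodyne detectors that contains the electric and magnetic detectors and whose members satisfy
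\begin{align}\label{eq:family}
\eta&\le\eta_B, & \eta\cos^2\theta&\le\eta_E .
\end{align}
The family of all angles at one efficiency is an example. Our second result is the following.

\medskip\noindent\emph{If $\eta_E+2\eta_B\ge2$, the initial state $\ket{+x}$ violates a Bell inequality for all sufficiently large $\tau$. If $\eta_E+2\eta_B<2$, then for all sufficiently large $\tau$ every initial state has a local model covering all strategies and all qubit measurements. For equal efficiencies the threshold is $\eta=2/3$.}
\medskip

Set $v=e^{-(1-\eta_B)\tau}$ and $\mu_E=\erfc\sqrt{\eta_E\tau}$. For the first claim we use the test of Ref.~\cite{DB}. The electric detector reports $\sgn X$, and the magnetic detector reports $\sgn\cos Y$. Equation~\eqref{eq:linear} gives
\begin{align}
\langle\hat\sigma_z\sgn X\rangle_E&=1-\mu_E, &
\langle\hat\sigma_x\sgn\cos Y\rangle_B&=v\!\int|\cos Y|\ge v\!\int\cos^2Y\ge\frac v2,
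\end{align}
since $Y$ is a centered Gaussian. With qubit observables $\cos\phi\,\hat\sigma_z\pm\sin\phi\,\hat\sigma_x$ and the best $\phi$, the CHSH value is at least $2\sqrt{(1-\mu_E)^2+v^2/4}$. This exceeds the local bound of $2$ when $v^2\ge8\mu_E$. We have $\mu_E\le e^{-\eta_E\tau}/\sqrt{\pi\eta_E\tau}$, and $\eta_E+2\eta_B\ge2$ means $v^2\ge e^{-\eta_E\tau}$. The inequality is therefore violated whenever $\pi\eta_E\tau\ge64$.

For the second claim, the joint density of outcome and record has the form
\begin{align}\label{eq:table}
P(j,y)&=A_{0j}\,p_0(y)+A_{1j}\,p_1(y)+2\re[\alpha_jf(y)], & A_{zj}&\ge0, & |\alpha_j|^2&\le A_{0j}A_{1j}.
\end{align}
For a qubit effect $\hat F_j$, the coefficients are $A_{zj}=(F_j)_{zz}\rho_{zz}(0)$ and $\alpha_j=(F_j)_{10}\rho_{01}(0)$. Their sums over $j$, written $A_0$, $A_1$, and $\alpha$, do not depend on the measurement. We use no other properties. The argument thus also covers any state $\sum_{zz'}\hat\varrho_{zz'}\otimes\ket{\varphi_z}\bra{\varphi_{z'}}$ shared between an arbitrary system and the two pointer states $\ket{\varphi_z}$ of the field, with $A_{zj}=\Tr\hat F_j\hat\varrho_{zz}$ and $\alpha_j=\Tr\hat F_j\hat\varrho_{01}$. By exchanging the labels if needed, we assume $A_1\ge A_0$.

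The mechanism is that every strategy has some chance of failing to distinguish the pointer states. A local model can use this chance to hide a coherence as large as its square root. To see this in the simplest case, replace the electric and magnetic detectors by the two qubit measurements
\begin{align}\label{eq:pair}
\mathsf E&=\big\{\tfrac34\ket0\bra0,\ \tfrac34\ket1\bra1,\ \tfrac14\hat1\big\}, &
\mathsf B&=\big\{\tfrac12\big(\hat1\pm\tfrac13\hat\sigma_x\big)\big\},
\end{align}
with outcomes $0,1,\varnothing$ and $\pm$. They are incompatible. In a joint measurement, the effects refining $0$ and $1$ would be diagonal. The two effects refining $\varnothing$ would then have to differ by an operator with off-diagonal entry $1/3$, although they sum to $\hat1/4$.

On any shared state, outcome $j$ and the outcome $\pm$ of $\mathsf B$ have joint probability $(A_{0j}+A_{1j}\pm d_j)/2$, where $d_j=\frac23\re\alpha_j$. Since $|d_j|\le\frac23\sqrt{A_{0j}A_{1j}}\le\frac12A_{1j}+\frac14A_{0j}$, we can split $d_j=d_j'+d_j''$ with $|d_j'|\le A_{1j}/2$ and $|d_j''|\le A_{0j}/4$. Put $\delta=\sum_jd_j''/A_1$, so that $|\delta|\le1/4$, and define
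\begin{equation}
\begin{aligned}
P(j,0,\pm)&=\tfrac38A_{0j},\\
P(j,1,\pm)&=\tfrac38A_{1j}\pm\tfrac12(d_j'+\delta A_{1j}),\\
P(j,\varnothing,\pm)&=\tfrac18(A_{0j}+A_{1j})\pm\tfrac12(d_j''-\delta A_{1j}).
\end{aligned}
\end{equation}
These numbers are nonnegative and have the correct marginals for both $\mathsf E$ and $\mathsf B$. Their sums over $j$ do not depend on the other party's measurement. The pair of outcomes of $\mathsf E$ and $\mathsf B$ is therefore a local hidden variable. \emph{The incompatible pair in Eq.~\eqref{eq:pair} cannot violate a bipartite Bell inequality, for any shared state and any measurements of the other party.} By Ref.~\cite{Wolf}, no pair with fewer outcomes has this property.

For homodyne records the same splitting must be done at every scale of the likelihood ratio, and for all strategies at once. The Appendix does this and obtains a local model whenever
\begin{equation}\label{eq:localcond}
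\erfc\sqrt{\eta_E\tau}\ \ge\ 10^4(\tau+2)\,e^{-2(1-\eta_B)\tau}+2e^{-\tau}.
\end{equation}
The left side is asymptotic to $e^{-\eta_E\tau}/\sqrt{\pi\eta_E\tau}$. If $\eta_E+2\eta_B<2$, then $\eta_E$ is smaller than both $2(1-\eta_B)$ and $1$. Equation~\eqref{eq:localcond} then holds for all large $\tau$, which proves the second claim.

Unequal efficiencies arise naturally with a squeezed probe. Suppose that in each time bin the qubit displaces a squeezed vacuum in opposite directions along its squeezed quadrature, as in ideal longitudinal readout \cite{Didier}. Let that quadrature have variance $V\le1$ in vacuum units. Homodyne detection at angle $\vartheta$ and efficiency $\eta$ measures a quadrature with added noise of variance $\epsilon=(1-\eta)/\eta$. Undoing the squeezing by a fixed unitary returns the pointer states to coherent states. It turns the detector into one with angle $\theta$ and efficiency $\eta'$, where
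\begin{align}
\eta'&=\frac{V_\vartheta}{V_\vartheta+\epsilon}, &
\eta'\cos^2\theta&=\frac{V\cos^2\vartheta}{V_\vartheta+\epsilon}, &
V_\vartheta&=V\cos^2\vartheta+\frac{\sin^2\vartheta}{V}.
\end{align}
Since $V\le V_\vartheta\le1/V$, this family satisfies Eq.~\eqref{eq:family} with $\eta_E=V/(V+\epsilon)$ and $\eta_B=1/(1+\epsilon V)$, attained at $\vartheta=0$ and $\pi/2$. The condition $\eta_E+2\eta_B\ge2$ becomes $2\epsilon^2+V\epsilon\le1$, or
\begin{equation}\label{eq:squeezed}
\eta\ge\frac{4}{4-V+\sqrt{V^2+8}}.
\end{equation}
This exact long-time threshold is $2/3$ for $V=1$, about $0.628$ for $V=1/2$, and tends to $2-\sqrt2\approx0.586$ as $V\to0$. Moderate squeezing thus improves on the homodyne thresholds found for coherent pointer states \cite{DB,Teo}. Table~\ref{tab:summary} collects the results.

\begin{table}[ht]
\centering\small
\def\arraystretch{1.5}
\begin{tabular}{l|l}
\multicolumn{1}{c}{\textbf{Monitoring}} & \multicolumn{1}{c}{\textbf{A Model Exists Exactly When}}\\ \hline\hline
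\multicolumn{2}{c}{\textbf{Causal Charge (All Initial States and Times)}}\\ \hline
Any channels and detectors & the discs $|w-q_k|\le g-h_k$ meet for every $\ket\psi$\\
One channel, angular range $\Delta$ & $\eta\le1/[1+\sin\min(\Delta,\pi/2)]$\\
Electric or magnetic readout & $\eta_E+\eta_B\le1$\\
Three Pauli channels, any common angle & $\eta\le(1+\gamma_{\min}/\gamma_{\max})/2$\\ \hline
\multicolumn{2}{c}{\textbf{Local Hidden Variables (All Initial States, Long Readout)}}\\ \hline
Detectors obeying Eq.~\eqref{eq:family} & $\eta_E+2\eta_B<2$\\
Coherent probe, all angles & $\eta<2/3$\\
Squeezed probe, all angles & $\eta<4/(4-V+\sqrt{V^2+8})$
\end{tabular}
\caption{Conditions under which delayed choice monitoring of a qubit has a classical explanation. Every entry includes adaptive strategies.}\label{tab:summary}
\end{table}

\section{Conclusion}\label{sec:conclusion}

We have determined when a delayed choice of backaction can be explained by a charge that moves independently of that choice. The speed of light limits how fast the velocity can spread, and each detector requires a certain spread in certain directions. A causal model exists exactly when one diffusion meets all these requirements. This confirms the conclusion of Ref.~\cite{BGD} for ideal dispersive readout, and shows that it does not extend to isotropic monitoring with a common angle.

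Long dispersive readout with a coherent probe has three regimes. For $\eta\le1/2$ a causal charge explains all the data. For $1/2<\eta<2/3$ no such charge exists, but a more general local hidden variable does. For $\eta\ge2/3$ no local model exists.

The result for general hidden variables is narrower than the one for charges. It concerns an undriven qubit measured at one final time, and it treats a whole feedback strategy as one setting. The Bell violations near threshold are exponentially small in $\tau$. We have not found the boundary at intermediate times, where the numerical results of Ref.~\cite{DB} indicate violations slightly below $2/3$. Whether driving the qubit can bring the Bell threshold down to $1/2$ remains open.

\section*{Appendix}

We prove that Eq.~\eqref{eq:table} has a local model when Eq.~\eqref{eq:localcond} holds. Call a function of $(j,y)$ \emph{local} if it is a setting-independent mixture of products $a(j)\,r(y)$ with three properties. Both factors are nonnegative. The factor $a$ does not depend on the strategy, and $r$ does not depend on the qubit measurement. The totals $\sum_ja$ and $\int r$ depend on neither setting. Countable sums of local functions are local. A local probability density has the form of Eq.~\eqref{eq:lhv}, as one sees by normalizing each factor and absorbing the totals into $\varpi$. We will write $P(j,y)$ as a sum of five local functions.

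\paragraph{Overlap of the records.} For a given strategy, define
\begin{align}
m&=\min(p_0,p_1), & \mu&=\int m, & \nu&=m/\mu .
\end{align}
We first show that feedback cannot reduce $\mu$ below $\mu_E$. By Eq.~\eqref{eq:family}, $\tau_E\le\eta_E\tau$. Let $X'=X+\zeta\sqrt{2(\eta_E\tau-\tau_E)}$, where $\zeta$ is an independent standard Gaussian. Under Wiener measure $e^{i\xi X+\xi^2\tau_E}$ is a bounded martingale for real $\xi$, so $X'$ has characteristic function $e^{-\xi^2\eta_E\tau}$. It is therefore a centered Gaussian of variance $2\eta_E\tau$. Since $p_{0,1}=\E_\zeta\,e^{\pm X'-\eta_E\tau}$, we obtain
\begin{equation}\label{eq:overlap}
\mu\ge e^{-\eta_E\tau}\int\E_\zeta\,e^{-|X'|}=\erfc\sqrt{\eta_E\tau}.
\end{equation}

\paragraph{Scales of coherence.} Fix $K=100$. Equation~\eqref{eq:localcond} implies $v^2\le1/(2K^2)$. Since $\tau_E+\tau_B\le\eta_B\tau$, Eq.~\eqref{eq:linear} gives $|f|^2\le v^2p_0p_1$. For each integer $\ell$, let $f_\ell$ equal $f$ where $2^{\ell-1}<K|f|/m\le2^\ell$ and vanish elsewhere. These functions have disjoint supports, sum to $f$, and satisfy
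\begin{align}\label{eq:shell}
2^{-\ell}|f_\ell|&\le m/K, & 2^\ell|f_\ell|&\le2K|f|^2/m\le2Kv^2\max(p_0,p_1).
\end{align}
Write $f_>=\sum_{\ell\ge1}f_\ell$ and $f_\le=\sum_{\ell\le0}f_\ell$. For any integrable $u(y)$, let $u^\circ=u-\nu\int u$, which has zero integral.

\paragraph{Large scales.} For $\ell\ge1$ and $z\in\{0,1\}$, let $f_{\ell z}$ be the part of $f_\ell$ on which $p_z$ is the larger density, with ties assigned to $z=0$. On its support, $2^{\ell-1}<K|f|/m\le Kve^{|X|}\le e^{|X|}$. The identity $\int e^{\pm2X-4\tau_E}=1$ gives $\int p_0e^{X}\le e^{3\tau}$ and $\int p_1e^{-X}\le e^{3\tau}$. By Markov's inequality, the integral of $p_z$ over this support is at most $\omega_\ell$, where
\begin{align}
\omega_\ell&=\min(1,2^{1-\ell}e^{3\tau}), & \sum_{\ell\ge1}\omega_\ell&\le\frac{3\tau}{\ln2}+3\le5\tau+3 .
\end{align}
By Eq.~\eqref{eq:shell}, the strategy-independent number $R_\ell=8Kv^22^{-\ell}\omega_\ell$ is at least $4\int|f_{\ell z}|$. With a shared uniform phase $\chi$, take
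\begin{align}
a&=2^\ell A_{zj}+2^{-\ell}A_{1-z,j}+2\re(e^{i\chi}\alpha_j), &
r&=R_\ell\,\nu+\big[2|f_{\ell z}|+2\re(e^{-i\chi}f_{\ell z})\big]^\circ .
\end{align}
The first factor is nonnegative because $|\alpha_j|^2\le A_{0j}A_{1j}$. The second is nonnegative because the bracket is nonnegative with integral at most $R_\ell$. Both totals are independent of the settings. The phase average of the product is
\begin{equation}
(2^\ell A_{zj}+2^{-\ell}A_{1-z,j})\big(R_\ell\,\nu+2|f_{\ell z}|^\circ\big)+2\re(\alpha_jf_{\ell z}^\circ).
\end{equation}
Summing over $\ell\ge1$ and $z$, and calling the coefficient of $A_{zj}$ in the first term $U_z$, gives the local function
\begin{equation}
T_1=A_{0j}U_0+A_{1j}U_1+2\re(\alpha_jf_>^\circ).
\end{equation}
Here $\int U_z=\sum_{\ell\ge1}(2^\ell+2^{-\ell})R_\ell\le10Kv^2(5\tau+3)$ is independent of the strategy. At each record at most one $f_{\ell z}$ is nonzero. Using $|f_{\ell z}|^\circ\le|f_{\ell z}|$, Eq.~\eqref{eq:shell}, and $4Kv^2\le2/K$, we find
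\begin{equation}\label{eq:U}
U_z\le\frac2Kp_z+Kv^2(50\tau+30)\,\nu .
\end{equation}

\paragraph{Small scales.} For $\ell\le0$ we split the qubit coherence, as in Section~\ref{sec:bell}. Set $\alpha^+_{j\ell}=\alpha_j$ if $2^\ell|\alpha_j|\le A_{1j}$ and $\alpha^+_{j\ell}=0$ otherwise, and set $\alpha^-_{j\ell}=\alpha_j-\alpha^+_{j\ell}$. When $\alpha^-_{j\ell}\ne0$, we have $2^{-\ell}|\alpha_j|<|\alpha_j|^2/A_{1j}\le A_{0j}$. All sums over $\ell$ below run over $\ell\le0$. Summing geometric series gives $\sum_\ell2^\ell|\alpha^+_{j\ell}|\le2A_{1j}$ and $\sum_\ell2^{-\ell}|\alpha^-_{j\ell}|\le2A_{0j}$. The centered coefficients
\begin{equation}
\check\alpha^\pm_{j\ell}=\alpha^\pm_{j\ell}-\frac{A_{1j}}{A_1}\sum_{j'}\alpha^\pm_{j'\ell}
\end{equation}
sum to zero over $j$. Since $A_0\le A_1$, they satisfy
\begin{align}\label{eq:alpha}
\sum_\ell2^\ell|\check\alpha^+_{j\ell}|&\le4A_{1j}, &
\sum_\ell2^{-\ell}|\check\alpha^-_{j\ell}|&\le2(A_{0j}+A_{1j}), &
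\check\alpha^+_{j\ell}+\check\alpha^-_{j\ell}&=\alpha_j-\frac{A_{1j}}{A_1}\alpha .
\end{align}

On the detector side, let $\Lambda=\sum_\ell2^\ell|f_\ell|$. Equation~\eqref{eq:shell} gives $\Lambda\le m/K$ and $\int\Lambda\le4Kv^2$. The function $r_*=8\Lambda^\circ+64Kv^2\nu$ has integral $64Kv^2$, and
\begin{align}\label{eq:rstar}
8\sum_\ell2^\ell|f_\ell^\circ|\le r_*&\le\frac{8m}K+64Kv^2\nu, &
|f_\le^\circ|\le\sum_\ell2^{-\ell}|f_\ell^\circ|&\le\frac{2m}K .
\end{align}
With shared independent uniform phases $\chi_\ell$, and a function $r_1$ to be fixed below, define
\begin{align}
T_2&=\E_\chi\Big[\Big(A_{0j}+A_{1j}+\tfrac12\re\sum_\ell e^{i\chi_\ell}2^{-\ell}\check\alpha^-_{j\ell}\Big)\Big(r_*+8\re\sum_\ell e^{-i\chi_\ell}2^\ell f^\circ_\ell\Big)\Big],\\
T_3&=\E_\chi\Big[\Big(A_{1j}+\tfrac14\re\sum_\ell e^{i\chi_\ell}2^{\ell}\check\alpha^+_{j\ell}\Big)\Big(r_1+16\re\sum_\ell e^{-i\chi_\ell}2^{-\ell}f^\circ_\ell\Big)\Big].
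\end{align}
By Eqs.~\eqref{eq:alpha} and \eqref{eq:rstar}, $T_2$ is local. So is $T_3$, provided that $r_1\ge32m/K$ and $\int r_1$ is independent of the settings. Only equal scales survive the phase average, so
\begin{equation}
T_2+T_3=(A_{0j}+A_{1j})\,r_*+A_{1j}\,r_1+2\re\Big[\Big(\alpha_j-\frac{A_{1j}}{A_1}\alpha\Big)f^\circ_\le\Big].
\end{equation}

\paragraph{The remainder.} Take $T_4=A_{0j}\,r_0$ and $T_5=(A_{0j}+A_{1j}+2\re\alpha_j)\,e^{-\tau}\nu$, with
\begin{align}
r_0&=p_0-U_0-r_*-e^{-\tau}\nu, &
r_1&=p_1-U_1-r_*-e^{-\tau}\nu+\frac{2\re(\alpha f_\le^\circ)}{A_1}.
\end{align}
The function $T_5$ is local. Because $f_>^\circ+f_\le^\circ+e^{-\tau}\nu=f$, the sum $T_1+\dots+T_5$ is exactly Eq.~\eqref{eq:table}. Neither $r_0$ nor $r_1$ depends on the qubit measurement, and their integrals do not depend on the strategy. It remains to check their lower bounds. The Cauchy--Schwarz inequality gives $|\alpha|\le\sqrt{A_0A_1}\le A_1$, so Eqs.~\eqref{eq:U} and \eqref{eq:rstar} imply
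\begin{equation}
r_z\ge m\left[1-\frac{2+8+4}{K}-\frac{Kv^2(50\tau+94)+e^{-\tau}}{\mu}\right].
\end{equation}
By Eqs.~\eqref{eq:localcond} and \eqref{eq:overlap}, the last fraction is at most $1/2$. Hence $r_z\ge0.36\,m\ge32m/K$ for both values of $z$. All five terms are local, which completes the proof.

\end{document}
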